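\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\grow}{\mathsf{grow}}
\newcommand{\exit}{\mathsf{exit}}

\begin{document}
\title[Finite-state Grigorchuk groups]{On finite-state representations of Grigorchuk groups and their wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08; Secondary 20F10, 20E22, 68Q45}
\keywords{Automorphisms of trees, finite-state groups, Grigorchuk groups, word problem, growth}

\begin{abstract}
We prove that a Grigorchuk group $G_{\omega}$ has a faithful finite-state representation on a regular rooted tree if and only if its word problem is context-sensitive, and that this happens exactly when $\omega_n$ can be computed in nondeterministic space $O(2^n)$. In particular, $\omega$ need not be eventually periodic. This settles Problem 15.19(a) of the Kourovka Notebook. The construction extends to wreath products of spinal groups and yields finite-state groups of growth $\exp(R^{\alpha})$ for every rational $\alpha$ with $0.7675\leq\alpha<1$.
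\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is \emph{finite-state} if it acts faithfully on a regular rooted tree by automorphisms having finitely many states. Equivalently, it embeds in a self-similar group generated by a finite automaton. For a prime $p$, we write $\mathcal{F}_p$ for the class of those groups which act in this way on the $p$-tree, with all local permutations being powers of a fixed $p$-cycle.

To determine the finite-state groups is one of the basic problems of the subject; see \cite{GNS}. Brunner and Sidki showed that $GL(n,\mathbb{Z})$ and $\mathbb{Z}\wr\mathbb{Z}$ are finite-state \cite{BruSid1,BruSid2}. The second group has no faithful state-closed representation which is transitive on the first level, by a theorem of Dantas and Sidki \cite{DanSid}, although it has an intransitive one \cite{DSS}. Further wreath products are treated in \cite{BarSid,DOS}. In the opposite direction, a finite-state group is residually finite, and its word problem is solvable in nondeterministic linear space \cite{Ste}.

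The Grigorchuk groups $G_{\omega}$ \cite{Gri1,Gri2} are a natural test of these two restrictions. They are residually-$p$, they are indexed by the sequences $\omega$ in $\{0,1,\dots,p\}$, and $G_{\omega}$ has solvable word problem exactly when $\omega$ is computable. Their standard generators are finite-state only when $\omega$ is eventually periodic. Problem 15.19(a) of the Kourovka Notebook \cite{Kou} asks whether some, or even all, of the groups $G_\omega$ with $\omega$ computable and not periodic lie outside $\mathcal{F}_p$. Part (b) of the same problem, on $\mathbb{Z}\wr(\mathbb{Z}\wr\mathbb{Z})$, was solved in \cite{DOS}.

We show that periodicity plays no role, and that the complexity of the word problem is the only obstruction.

\begin{theorem}\label{T1}
Let $G_{\omega}$ be a Grigorchuk group of prime degree $p$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G_{\omega}$ belongs to $\mathcal{F}_p$;
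\item[(ii)] $G_{\omega}$ is finite-state on a regular rooted tree of some degree;
\item[(iii)] the word problem of $G_{\omega}$ is context-sensitive;
\item[(iv)] $\omega_n$ is computable in nondeterministic space $O(2^n)$.
\end{enumerate}
\end{theorem}

This is an analogue of Higman's embedding theorem for the Grigorchuk groups, with finite automata in the place of finite presentations. Condition (iv) holds for the Thue--Morse sequence, for the digits of $\pi$ in base $p+1$, and for every sequence computable in time $2^n$. It fails for the computable sequence which records whether $n$ is the binary code of a true sentence of the weak monadic second-order theory of successor, since that theory is not elementary recursive \cite{Mey}. So the answer to the problem is: some, but not all.

The relation between the complexity of $\omega$ and that of the word problem was studied by Garzon and Zalcstein \cite{GarZal}. The substance of Theorem \ref{T1} is the implication from (iv) to (i). We prove it for spinal groups over $\mathbb{Z}/p\mathbb{Z}$ and for their permutational wreath products.

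\begin{theorem}\label{T2}
Let $G_{\omega}$ be a spinal group of prime degree $p$, let $\mathcal{O}$ be the orbit of its spine, and let $C$ be a finite elementary abelian $p$-group. If $\omega_n$ is computable in nondeterministic space $O(2^n)$, then $C\wr_{\mathcal{O}}G_{\omega}$ belongs to $\mathcal{F}_p$.
\end{theorem}

The states of our representation generate a larger group, and we do not claim that $G_\omega$ itself is self-similar.

Next we apply this to growth. Let $\eta\approx 2.4675$ be the positive root of $T^3-T^2-2T-4$. Bartholdi and Erschler \cite{BarErs} showed that $\exp(f(R))$ is the growth of a group $C_2\wr_{\mathcal{O}}G_\omega$ whenever $f(2R)\leq 2f(R)\leq f(\eta R)$ for large $R$. Their periodic sequences give a countable dense set of growth exponents. Finite automata in fact realize every such intermediate growth function which is not too hard to compute.

\begin{theorem}\label{T3}
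Let $f$ be a positive nondecreasing function, defined for large $R$, such that $f(R)/R\to0$ and $f(2R)\leq 2f(R)\leq f(\eta R)$. Suppose that, for integers $R$, an integer within distance $1$ of $f(R)$ can be computed in space $O(\sqrt{R})$. Then $\mathcal{F}_2$ contains a torsion group of growth $\sim\exp(f(R))$.
\end{theorem}

Examples are $f(R)=R^{\alpha}$ for rational $\alpha$ with $\log2/\log\eta\leq\alpha<1$, and also $f(R)=R/\log R$ and $f(R)=R/\log\log R$.

In the proof of Theorem \ref{T2}, the word read by the automaton proposes a computation of $\omega_n$, and the edges of the $n$th Schreier graph serve as the cells of the tape. No single state can tell whether the computation is correct. However, a false step destroys one of the two states which are needed to go on building levels. At most one wrong level can then be built, and it still satisfies the relations of the group.

Machines have been simulated by automata groups in \cite{Gil,BarMit,WacWei}, in order to obtain hard decision problems; in \cite{WacWei}, too, the input word proposes the computation. Here the group is prescribed, so its relations must hold on every input. We also use germs as in \cite{Ers}, and the projection of Schreier graphs onto the Gray code as in \cite{AmiVir}. The way in which our cells learn their addresses resembles a procedure from distributed computing \cite{FPSD}.

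\section{Preliminaries}

Throughout, $p$ is a prime and $X=\mathbb{Z}/p\mathbb{Z}$. Groups act on the right, $e$ is the identity, and $[g,h]=g^{-1}h^{-1}gh$.

\subsection{Finite-state groups}

1. The vertices of the tree $\mathcal{T}(X)$ are the finite words in $X$, and its rays are the infinite words. The \emph{state} $g_u$ of an automorphism $g$ at a vertex $u$ is defined by $(uv)^g=u^gv^{g_u}$. If $g$ fixes the first level, we write $g=(g_0,\dots,g_{p-1})$. A finitely generated group belongs to $\mathcal{F}_p$ if it acts faithfully on $\mathcal{T}(X)$ so that every element has finitely many states, each acting on $X$ by a translation. It is enough to check this on generators.

2. A language is \emph{context-sensitive} if it is accepted by a nondeterministic Turing machine in linear space. The complement of such a language is again context-sensitive \cite{Imm,Sze}.

3. Let $(\omega_n)_{n\geq1}$ be a sequence in a finite set. We say $\omega_n$ is \emph{computable in nondeterministic space} $O(2^n)$ if there is a nondeterministic Turing machine which on input $n$ uses $O(2^n)$ cells, produces an output in at least one computation, and never outputs anything other than $\omega_n$.

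\begin{lemma}[see \cite{Ste}]\label{L1}
The word problem of a finite-state group is context-sensitive.
\end{lemma}

\begin{proof}
To certify that a product of $\ell$ generators is nontrivial, guess a vertex which it moves, one letter at a time, and store only the current states of the $\ell$ factors. This takes space $O(\ell)$. Now pass to the complement.
\end{proof}

\subsection{Spinal groups}

We use the abelian case of the construction in \cite{BarSun}; see also \cite{BGS}.

1. Let $A=\langle a\rangle$ act on $\mathcal{T}(X)$ by $(xu)^a=(x+1)u$, and let $B$ be a finite elementary abelian $p$-group. Let $\Theta$ be the finite set of all families $\theta=(\theta_x)_{x\in X\setminus\{0\}}$ of homomorphisms $B\to X$. A sequence $\omega=(\omega_n)_{n\geq1}$ in $\Theta$ defines an action of $B$ which fixes the words $0^n$ and $0^{n-1}x$ and satisfies
\[
(0^{n-1}x\,y\,u)^b=0^{n-1}x\,(y+\omega_{n,x}(b))\,u\qquad(x,y\in X,\ x\neq0).
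\]
Let $G_{\omega}$ be the group of automorphisms generated by $A$ and $B$. The state of $b$ at $0^n$ is the automorphism defined by $b$ and the sequence $(\omega_{n+1},\omega_{n+2},\dots)$. Its state at $0^{n-1}x$ is $a^{\omega_{n,x}(b)}$, and its other states on level $n$ are trivial. We call $G_\omega$ \emph{spinal} if
\begin{equation}\label{ker}
\text{every } b\neq e \text{ has } \omega_{n,x}(b)\neq0 \text{ for infinitely many pairs } (n,x).
\end{equation}

2. For the \emph{Grigorchuk groups}, $B$ has order $p^2$. One fixes $p+1$ epimorphisms $B\to X$ with distinct kernels, named $0,1,\dots,p$. Each $\omega_{n,1}$ is one of these, and $\omega_{n,x}=0$ for $x\neq1$. In this case we write $\omega_n$ for $\omega_{n,1}$. Condition \eqref{ker} holds unless $\omega$ is eventually constant.

3. The \emph{spine} is the ray $0^{\infty}$, and $\mathcal{O}$ is its orbit. The group $C\wr_{\mathcal{O}}G_{\omega}$ consists of the pairs $(\phi,g)$, where $g\in G_\omega$ and $\phi:\mathcal{O}\to C$ has finite support. The product of $(\phi,g)$ and $(\phi',g')$ is $(\xi\mapsto\phi(\xi)\phi'(\xi^g),\,gg')$. This group is generated by $A$, $B$ and the copy of $C$ supported at $0^{\infty}$, which commutes with $B$.

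4. Let $P_n$ be the following graph on $\{0,1\}^n$. Two words are joined by an edge of \emph{type} $k$ if they differ only in the $k$th digit and, when $k\geq2$, begin with $0^{k-2}1$. Put $l_n=0^n$ and $r_n=0^{n-1}1$. The graph $P_{n+1}$ consists of the two copies $P_n0$ and $P_n1$ of $P_n$, together with a \emph{middle edge} from $r_n0$ to $r_n1$. By induction, $P_n$ is a path with $2^n-1$ edges from $l_n$ to $r_n$, and we orient it in this direction. Thus $P_n1$ carries the reverse of the orientation of $P_n$.

For $y\in X^n$, let $\bar y\in\{0,1\}^n$ be obtained by replacing each nonzero letter by $1$. If $s\in A\cup B$, then $\bar y$ and $\overline{y^s}$ are equal or adjacent in $P_n$.

\section{Proof of Theorem 1}

Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{L1}. If $\omega$ is eventually constant, then the standard generators are finite-state and all four conditions hold. So we assume \eqref{ker}. Then the implication from (iv) to (i) is the case $C=\{e\}$ of Theorem \ref{T2}, which is proved in the next section. Here we deduce (iv) from (iii), using two lemmas.

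Let $F=A*B$. Let $E$ be the derived group $F'$ if $p$ is odd, and $F''$ if $p=2$. Write $G_k$ for the group defined by $(\omega_{k+1},\omega_{k+2},\dots)$, so that $G_0=G_\omega$. Choose $u_k\in B$ with $\omega_k(u_k)=1$, and let $\psi_k$ be the endomorphism of $F$ which fixes $B$ and sends $a$ to $au_ka^{-1}$.

\begin{lemma}\label{L2}
An element $w\in E$ is trivial in $G_k$ if and only if $w^{\psi_k\psi_{k-1}\cdots\psi_1}$ is trivial in $G_0$. For fixed $w$, the latter element has length $O(2^k)$ in the generators $A\cup B$.
\end{lemma}

\begin{proof}
In $G_{k-1}$ we have
\[
b=(b,a^{\omega_k(b)},e,\dots,e),\qquad au_ka^{-1}=(a,e,\dots,e,u_k),
\]
with coordinates in $G_k$. So the first coordinate of $w^{\psi_k}$ is $w$. Each other coordinate is the image of $w$ under a homomorphism from $F$ to a cyclic group if $p$ is odd, and to a dihedral group if $p=2$. Hence $w^{\psi_k}=(w,e,\dots,e)$ for $w\in E$. As $E$ is fully invariant, the first assertion follows by induction. The second holds because $\psi_k$ at most doubles the number of $A$-syllables of a reduced word.
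\end{proof}

For $d\in B\setminus\{e\}$, define a finite subset $T_d$ of $E$ by
\[
T_d=\{[d,d^a]\}\quad(p\text{ odd}),\qquad T_d=\{[[d,d^a],[u,a]]: u\in B\}\quad(p=2).
\]

\begin{lemma}\label{L3}
We have $\omega_{k+1}(d)=0$ if and only if every element of $T_d$ is trivial in $G_k$.
\end{lemma}

\begin{proof}
In any $G_j$, an element $b\neq e$ of $B$ commutes with no $a^x\neq e$. Indeed, its state at $x$ lies in $A$, whereas its state at $0$ fixes the first level and is nontrivial by \eqref{ker}.

If $\omega_{k+1}(d)=0$, then $d$ and $d^a$ have disjoint supports and commute. Suppose $\omega_{k+1}(d)=x\neq0$. The state of $[d,d^a]$ at the vertex $1$ is $[a^x,d]\neq e$, which settles the case of odd $p$.

For $p=2$, let $u\neq e$ lie in the kernel of $\omega_{k+1}$. Then $[u,a]=(u,u)$, so the state of $[[d,d^a],[u,a]]$ at $1$ is $[[a,d],u]$. Put $i=\omega_{k+2}(d)$ and $j=\omega_{k+2}(u)$. In $G_{k+1}$ we have
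\[
[[a,d],u]=([a^id,u],\,[da^i,a^j]).
\]
Since $d$ and $u$ generate $B$, one of $i,j$ equals $1$. If $i=1$ the first coordinate is nontrivial, and if $j=1$ the second is.
\end{proof}

Now assume (iii). Suppose $\omega_1,\dots,\omega_k$ have been found. Guess $d\neq e$, write out the images of the elements of $T_d$ under $\psi_k\cdots\psi_1$, and verify that they are trivial in $G_0$. This takes nondeterministic space $O(2^k)$. It can succeed exactly when $d$ generates the kernel of $\omega_{k+1}$, and so it determines $\omega_{k+1}$. Repeating this for $k=0,\dots,n-1$ gives (iv).

\section{Proof of Theorem 2}

Put $W=C\wr_{\mathcal{O}}G_{\omega}$ and $D=B\times C$. Extend every homomorphism $B\to X$ to $D$ by making it trivial on $C$. Now let $F=A*D$. This group maps onto $W$, and it acts on the tree with $C$ acting trivially. Put $S=(A\cup D)\setminus\{e\}$.

We first show that a wrong level does no harm. Then we describe how to compute along the path $P_n$, and finally we construct the automaton.

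\subsection{One wrong level}

Let $g=s_1\cdots s_{\ell}$ be a word in $S$. Starting from a vertex or ray $y$, we say that the letter $s_j$ is \emph{read at} $y^{s_1\cdots s_{j-1}}$. Let $v$ be fixed by $D$ and have the same length as $y$. Define $\beta_v(y,g)\in D$ to be the product of the letters from $D$ which are read at $v$. This depends only on the element of $F$ represented by $g$, and
\[
\beta_v(y,gh)=\beta_v(y,g)\,\beta_v(y^g,h).
\]
If $(\phi,\bar g)$ is the image of $g$ in $W$, then $\phi(\xi)$ is the $C$-component of $\beta_{0^{\infty}}(\xi,g)$.

\begin{lemma}\label{L4}
An element $g\in F$ is trivial in $W$ if and only if it acts trivially on the tree and $\beta_{0^n}(y,g)=e$ for all $n\geq2$ and $y\in X^n$.
\end{lemma}

\begin{proof}
Each letter of $g$ is read at $0^{\infty}$ for exactly one starting ray. Therefore $\beta_{0^\infty}(\xi,g)\neq e$ for at most $\ell$ rays $\xi$, and
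\[
\beta_{0^n}(y,g)=\prod_{\xi\text{ begins with }y}\beta_{0^{\infty}}(\xi,g).
\]
For large $n$, each of these products has at most one nontrivial factor. So the condition on the $\beta_{0^n}$ says that $\beta_{0^{\infty}}(\cdot,g)$ is trivial. It remains to show that, if $g$ acts trivially on the tree, the $B$-component of $\beta_{0^n}(y,g)$ is trivial for all large $n$ and all $y\in X^n$.

Take $2^n-1>\ell$. We may suppose that some letter is read at $0^n$, starting from $y$. The distance from $l_n$ to $r_n$ in $P_n$ exceeds $\ell$, so no letter is read at a vertex $0^{n-1}x$ with $x\neq0$. Hence the state of $g$ at $y$ is the automorphism defined by $\beta_{0^n}(y,g)$ and the sequence $(\omega_{n+1},\omega_{n+2},\dots)$. This state is trivial, and \eqref{ker} gives the result.
\end{proof}

\begin{lemma}\label{L5}
Let $n\geq2$, and let $\chi_x:D\to X$, for $x\in X$, be arbitrary homomorphisms. Then the action of $F$ on $X^n\times X$ given by
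\[
(y,z)^g=\Big(y^g,\ z+\sum_{x\in X}\chi_x\big(\beta_{0^{n-1}x}(y,g)\big)\Big)
\]
factors through $W$.
\end{lemma}

\begin{proof}
Adding $x$ to the last letter is a permutation $t_x$ of $X^n$ which commutes with the action of $F$ and takes $0^n$ to $0^{n-1}x$. Hence $\beta_{0^{n-1}x}(y^{t_x},g)=\beta_{0^n}(y,g)$, and Lemma \ref{L4} applies.
\end{proof}

\subsection{Computing along a path}

The \emph{tag} of an edge of $P_n$ records four things: whether it has type $1$; the value at its tail of the digit which changes along it; whether it is the first edge; and whether it is the last edge.

The tag of an edge determines the tags of its two copies in $P_{n+1}$. The copy in $P_n0$ has the same tag, except that it is not last. The copy in $P_n1$ has the same type and the opposite digit, is not first, and is last exactly when the original edge is first. The tag of the middle edge does not depend on $n$.

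A \emph{machine} consists of three finite sets, of \emph{instructions} $I$, \emph{cell states} $K$ and \emph{control states} $Q$, together with maps
\[
\mu:K\times I\to X,\qquad \delta:K\times I\times X\to K,
\]
and a partially defined map $\tau:Q\times I\times X\to Q$. Each cell state carries a tag, which $\delta$ preserves. Each tag has an initial cell state, and there is an initial control state $q_0$. Some control states have an \emph{output} in $\Theta$.

A \emph{configuration} on $P_n$ consists of a cell state on every edge and one control state. In the initial configuration, each edge has the initial state of its tag and the control state is $q_0$. To execute an instruction $i$, let $\lambda$ be the $X$-valued function on the vertices such that $\lambda(l_n)=0$ and
\begin{equation}\label{pot}
\lambda(\text{head})-\lambda(\text{tail})=\mu(\kappa,i)\quad\text{on each edge in state }\kappa.
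\end{equation}
We call $\mu(\kappa,i)$ the \emph{increment} of the edge. The edge passes to the state $\delta(\kappa,i,\lambda(\text{tail}))$, which may thus depend on the values of $\lambda$ at both of its ends. The control state $q$ passes to $\tau(q,i,\lambda(r_n))$; if this is undefined, the instruction is \emph{illegal}. A configuration is \emph{reachable} if it arises from the initial one by legal instructions.

\begin{lemma}\label{L6}
There is a machine with the following property. For every $n\geq2$ and $\theta\in\Theta$, some reachable configuration on $P_n$ has output $\theta$ if and only if $\theta=\omega_n$.
\end{lemma}

\begin{proof}
By the hypothesis on $\omega$ and tape compression, there is a nondeterministic Turing machine which, confined to a blank tape of $2^n-1$ cells with marked ends, finds $n$ and computes $\omega_n$. Record its state in the scanned cell, so that each move rewrites two adjacent symbols. We obtain a finite alphabet, containing symbols $\vdash,\square,\dashv$ and $\langle\theta\rangle$ for $\theta\in\Theta$, and finitely many rules $\sigma_1\sigma_2\to\sigma_1'\sigma_2'$. A word containing $\langle\theta\rangle$ can be derived from
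\[
\vdash\square^{\,2^n-3}\dashv
\]
if and only if $\theta=\omega_n$. Each rule writes at most one symbol of the form $\langle\theta\rangle$.

A cell state consists of a tag, a symbol, a mode (\emph{waiting}, \emph{armed} or \emph{spent}), and two flags, one for each end of the edge. The initial symbol is $\vdash$ on the first edge, $\dashv$ on the last, and $\square$ elsewhere; the initial modes and flags are immaterial. The instructions are listed below. Increments which are not mentioned are $0$.
\begin{itemize}
\item $\mathsf{start}$. Edges of type $1$ become armed, the others become waiting, and all flags are raised.
\item $\mathsf{scan}_j$, for $j\in\{0,1\}$. An armed edge has increment $1$ or $-1$, according as its changing digit is $0$ or $1$ at its tail, and it becomes spent. A waiting edge becomes armed if $\lambda(\text{tail})=1$. Every edge lowers the flag of each end at which $\lambda\neq j$.
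\item $\mathsf{left}_{\rho}$, for a rule $\rho=(\sigma_1\sigma_2\to\sigma_1'\sigma_2')$. An edge with symbol $\sigma_1$ whose head flag is raised has increment $1$ and changes its symbol to $\sigma_1'$.
\item $\mathsf{right}_{\rho}$. An edge with symbol $\sigma_2$ whose tail flag is raised has increment $1$ and changes its symbol to $\sigma_2'$.
\end{itemize}
The control allows only successive \emph{cycles} of the following form. First comes $\mathsf{start}$. Then come scans, up to and including the first one with $\lambda(r_n)=1$. Last come $\mathsf{left}_{\rho}$ and $\mathsf{right}_{\rho}$ for one rule $\rho$, each required to have $\lambda(r_n)=1$. On completing a cycle whose rule writes $\langle\theta\rangle$, the control stops in a state with output $\theta$. No other control state has an output.

We claim that at the $k$th scan of a cycle, where $k\leq n$, the armed edges are those of type $k$ and the waiting edges are those of larger type. This is true for $k=1$. If it is true for $k$, then \eqref{pot} shows that $\lambda(v)$ is the $k$th digit of $v$, for every vertex $v$. On an edge of type greater than $k$, this digit is $1$ exactly when the type is $k+1$. The claim follows.

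In particular, $\lambda(r_n)=1$ for the first time at the $n$th scan, so a cycle has exactly $n$ scans. If their subscripts are $j_1,\dots,j_n$, then the only flags still raised are those at the vertex $v=j_1\cdots j_n$. The last two instructions are therefore legal if and only if $v$ is an inner vertex whose incoming and outgoing edges carry $\sigma_1$ and $\sigma_2$. In that case they apply $\rho$ to these two edges. So the legal cycles perform exactly the applications of the rules.
\end{proof}

\subsection{The automaton}

Fix a machine as in Lemma \ref{L6}. For $\kappa\in K$ and $j\in\{0,1\}$, let $\kappa_j$ be the initial cell state of the tag which the copy in $P_nj$ inherits from the tag of $\kappa$. Let $\nu$ be the initial state of a middle edge.

Let $J$ consist of $I$, a symbol $\grow$, and a symbol $\exit_{\chi}$ for each homomorphism $\chi:D\to X$. After adding to $I$ some instructions which are always illegal, we may identify $J$ with $X^m$ for some $m$. A word of length $m+1$ is then a \emph{block} $(i,z)\in J\times X$.

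The automaton has the identity state $e$ and the states
\[
\kappa^{+},\ \kappa^{-}\quad(\kappa\in K),\qquad L_b,\ R_{b,x,q}\quad(b\in D,\ x\in X\setminus\{0\},\ q\in Q).
\]
On reading a block $(i,z)$, a state writes $(i,z+t)$ and passes to a new state, as follows.

For $i\in I$:
\[
\begin{array}{c|c|l}
\text{state}&t&\text{new state}\\ \hline
\kappa^{+}&\mu(\kappa,i)&\delta(\kappa,i,z)^{+}\\
\kappa^{-}&-\mu(\kappa,i)&\delta(\kappa,i,z+t)^{-}\\
L_b&0&L_b\text{ if }z=0;\ e\text{ otherwise}\\
R_{b,x,q}&0&R_{b,x,\tau(q,i,z)}\text{ if this is defined};\ e\text{ otherwise}
\end{array}
\]

For $i=\grow$:
\[
\begin{array}{c|c|l}
\text{state}&t&\text{new state}\\ \hline
\kappa^{\pm}&0&\kappa_0^{\pm}\text{ if }z=0;\ \kappa_1^{\mp}\text{ otherwise}\\
L_b&0&L_b\text{ if }z=0;\ R_{b,z,q_0}\text{ otherwise}\\
R_{b,x,q},\ q\text{ without output}&0&e\\
R_{b,x,q},\ q\text{ with output }\theta&\theta_x(b)&\nu^{+}\text{ if }z=0\neq z+t;\\
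&&\nu^{-}\text{ if }z\neq0=z+t;\ e\text{ otherwise}
\end{array}
\]

For $i=\exit_{\chi}$, the state $L_b$ has $t=\chi(b)$, every other state has $t=0$, and the new state is $e$.

In all cases $t$ is independent of $z$. So these states define finite-state automorphisms of $\mathcal{T}(X)$ whose local permutations are translations.

We keep track of them by diagrams. A \emph{diagram} consists of a finite $W$-set $Y$, a finite oriented tree $P$ whose edges are labelled by cell states, and a map $\pi$ from $Y$ to the vertices of $P$. We require that $\pi(y)$ and $\pi(y^s)$ be equal or adjacent, for all $y\in Y$ and $s\in S$.

A diagram assigns a state to each pair $(y,s)$. If the step from $\pi(y)$ to $\pi(y^s)$ crosses an edge labelled $\kappa$, this state is $\kappa^{+}$ or $\kappa^{-}$, according as the step follows or opposes the orientation. If no edge is crossed, the state is $e$, unless one of the following \emph{sentinels} is present.
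\begin{itemize}
\item[(L)] The pairs $(0^n,b)$ have the states $L_b$.
\item[(R)] For some $q$, the pairs $(0^{n-1}x,b)$ with $x\neq0$ have the states $R_{b,x,q}$.
\item[(R$'$)] For some $q$ and some $x\neq0$, the pairs $(0^n,b)$ have the states $R_{b,x,q}$.
\end{itemize}
Here $b$ runs over $D\setminus\{e\}$. Sentinels are allowed only if $Y=X^n$ for some $n\geq2$, the tree $P$ is $P_n$ with some orientation, and $\pi(y)=\bar y$.

A diagram must either have at most one of these three sentinels or be \emph{honest}. Honest means that it has (L) and (R), that $P_n$ has its standard orientation, and that the edge labels together with $q$ form a reachable configuration. Let $\Delta_n$ be the honest diagram of the initial configuration on $P_n$.

For $s\in S$, let $\hat s$ be the automorphism which acts on the second level as $s$ does, and whose state at $y\in X^2$ is the state assigned to $(y,s)$ by $\Delta_2$. A \emph{realization} of a diagram is an injection $\iota$ of $Y$ into a level $2+h(m+1)$ of the tree, with $h\geq0$, such that for all $y\in Y$ and $s\in S$:
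\begin{center}
$\iota(y)^{\hat s}=\iota(y^s)$, and the state of $\hat s$ at $\iota(y)$ is the one assigned to $(y,s)$.
\end{center}

\begin{lemma}\label{L7}
Every vertex of level $2+h(m+1)$ lies in the image of a realization of some diagram.
\end{lemma}

\begin{proof}
For $h=0$, the identity map realizes $\Delta_2$. Let $\iota$ realize a diagram, let $y_0\in Y$, and let $(i,z_0)$ be a block. We construct a realization $\iota'$ of a new diagram whose image contains $\iota(y_0)(i,z_0)$.

(1) \emph{Suppose $i\in I$.} As $P$ is a tree, there is a unique function $\lambda$ which satisfies \eqref{pot} and $\lambda(\pi(y_0))=z_0$. Keep $Y$, $P$ and $\pi$, and put
\[
\iota'(y)=\iota(y)\,(i,\lambda(\pi(y))).
\]
A state $\kappa^{+}$ reads $\lambda(\text{tail})$ and writes $\lambda(\text{head})$, and $\kappa^{-}$ does the reverse. Both keep their sign and pass to the cell state $\delta(\kappa,i,\lambda(\text{tail}))$, which we take as the new label. All other states leave the block unchanged.

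All the states of a given sentinel lie over a single vertex of $P$. So they read the same block, and they survive or become trivial together. If the diagram was honest and both sentinels survive, then $\lambda(l_n)=0$ and $i$ is legal, so the new diagram is honest. Otherwise at most one sentinel remains.

(2) \emph{Suppose $i=\grow$, and there is no sentinel} (R) \emph{or} (R$'$) \emph{whose control state has an output.} Then $t=0$ for every state which occurs. Keep $Y$ and $\pi$, and put $\iota'(y)=\iota(y)(\grow,z_0)$.

If $z_0=0$, replace each label $\kappa$ by $\kappa_0$. If $z_0\neq0$, replace it by $\kappa_1$ and reverse the orientation of $P$. A sentinel (R) or (R$'$) disappears. A sentinel (L) stays if $z_0=0$, and becomes (R$'$) otherwise. At most one sentinel remains.

(3) \emph{Suppose $i=\grow$, and there is a sentinel} (R) \emph{or} (R$'$) \emph{with output $\theta$.} Then $Y=X^n$. Let $Y'=X^n\times X$ be the $W$-set of Lemma \ref{L5} for the following homomorphisms. In case (R), take $\chi_0=0$ and $\chi_x=\theta_x$ for $x\neq0$. In case (R$'$), take $\chi_0=\theta_x$, where $x$ is the index of the sentinel, and let the others be $0$. By the second table, the map
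\[
\iota'(y,z)=\iota(y)(\grow,z)
\]
satisfies $\iota'(y,z)^{\hat s}=\iota'((y,z)^s)$.

Let $r$ be the vertex of $P$ under the sentinel (R) or (R$'$). Form a tree $P'$ from a copy $P0$ with labels $\kappa_0$, a reversed copy $P1$ with labels $\kappa_1$, and an edge from $r0$ to $r1$ labelled $\nu$. Put $\pi'(y,z)=\pi(y)\bar z$. Only the pairs belonging to this sentinel can change $z$. They cross the new edge exactly when their new state is $\nu^{\pm}$, and the sign is correct. Every other pair crosses a copy of the edge it crossed before, if there was one.

If (L) was absent, we obtain a diagram without sentinels. If (L) was present, the diagram was honest, so $\theta=\omega_n$ by Lemma \ref{L6}. Then $Y'=X^{n+1}$ and $P'=P_{n+1}$. The states $L_b$ pass to $L_b$ at $0^{n+1}$ and to $R_{b,z,q_0}$ at $0^nz$ for $z\neq0$. Thus $\iota'$ realizes $\Delta_{n+1}$.

(4) \emph{Suppose $i=\exit_{\chi}$.} If (L) is present, let $Y'=X^n\times X$ be the $W$-set of Lemma \ref{L5} with $\chi_0=\chi$ and $\chi_x=0$ for $x\neq0$. Otherwise let $Y'=Y\times X$, with trivial action on the second factor. Put $\iota'(y,z)=\iota(y)(\exit_{\chi},z)$. All the new states are trivial, so $\iota'$ realizes the diagram on $Y'$ whose tree is a single vertex.
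\end{proof}

Let $g=s_1\cdots s_{\ell}$ be a word in $S$, and put $\hat g=\hat s_1\cdots\hat s_{\ell}$. If $g$ is trivial in $W$, then $\hat g$ fixes the image of every realization, and so $\hat g=e$ by Lemma \ref{L7}. Since $S$ is closed under inversion, $s\mapsto\hat s$ extends to a homomorphism on $W$.

To see that it is injective, suppose $\Delta_n$ has a realization. By Lemma \ref{L6}, some sequence of legal instructions leads to the output $\omega_n$. Apply step (1) along this sequence, with $y_0=0^n$ and $z_0=0$, and then apply step (3). This gives a realization of $\Delta_{n+1}$. So $\Delta_n$ has a realization for every $n\geq2$, and step (4) may be applied to each of them.

If $\hat g=e$, it follows that $g$ acts trivially on every $X^n$, and that $\chi(\beta_{0^n}(y,g))=0$ for all $\chi$, all $n\geq 2$ and all $y$. The homomorphisms $\chi$ separate the elements of $D$, so $g$ is trivial in $W$ by Lemma \ref{L4}. This proves Theorem \ref{T2}, and with it Theorem \ref{T1}.

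\section{Proof of Theorem 3}

Let $p=2$, let $B=\{e,b,c,d\}$, and let $C$ have order $2$. We name each $\omega_k$ by the nontrivial element of its kernel. We consider sequences $\omega$ which are concatenations of the triples $bcd$ and $ddd$, beginning with $bcd$. Let $\gamma(R)$ be the number of elements of $W=C\wr_{\mathcal{O}}G_{\omega}$ of length at most $R$ in the generators $S$. As usual, $\gamma\sim\gamma'$ means that $\gamma(R)\leq\gamma'(MR)$ and $\gamma'(R)\leq\gamma(MR)$ for some constant $M$ and all large $R$.

Define $V_k:\{b,c,d\}\to\mathbb{N}$ and $N_k=V_k(b)+V_k(c)+V_k(d)$ as follows. Put $V_0=1$. If $\omega_{k+1}=z$ and $\{x,y,z\}=\{b,c,d\}$, put
\[
V_{k+1}(x)=2V_k(x),\qquad V_{k+1}(y)=2V_k(y),\qquad V_{k+1}(z)=N_k.
\]
By induction, $2V_k<N_k$ and $2N_k<N_{k+1}<3N_k$. We also have, for $j\geq1$,
\begin{align}
N_{k+3j}&\leq2^{3j+1}N_k&&\text{if }\omega_{k+1}\cdots\omega_{k+3j}=(ddd)^j,\label{slow}\\
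N_{k+3j}&\geq\eta^{3j-1}N_k&&\text{if }\omega_{k+1}\cdots\omega_{k+3j}=(bcd)^j.\label{fast}
\end{align}
For \eqref{slow}, note that $N_{k+3j}=V_k(d)+(2^{3j+1}-1)(V_k(b)+V_k(c))$. For \eqref{fast}, list the three values in cyclic order, starting from the next letter of the word $(bcd)^\infty$. Each step is then the map $(u,v,w)\mapsto(2v,2w,u+v+w)$. It multiplies the form $u+(1+2/\eta)v+\eta w$ by $\eta$, and the coefficients of this form lie between $1$ and $\eta$.

The next lemma and its proof are essentially due to Bartholdi and Erschler \cite{BarErs}. We give the details because we need this explicit form in order to choose $\omega$ efficiently.

\begin{lemma}\label{L8}
There is a constant $M$ such that $2^{2^k}\leq\gamma(N_k)\leq M^{2^k}$ for all $k$.
\end{lemma}

\begin{proof}
Consider words in $\{a\}\cup D$, with adjacent letters from $D$ multiplied together; a resulting letter $e$ is retained. A word $w$ at stage $k$, that is, acting through $(\omega_{k+1},\omega_{k+2},\dots)$, has two \emph{state words} $w_0,w_1$ at stage $k+1$. To form $w_i$, start from the vertex $i$. Copy each letter $s\in D$ which is read at $0$. Write $a$ for each letter $s\in D$ which is read at $1$ and is not killed by $\omega_{k+1}$. Then $\beta_{0^\infty}(i\xi,w)=\beta_{0^\infty}(\xi,w_i)$. Hence an element of $W$ is determined by its action on level $k$ and its $2^k$ iterated state words.

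\emph{Upper bound.} We assign weights to the letters. At stage $0$, the letter $a$ has weight $1$ and the others have weight $0$. With $x,y,z$ as above, put
\begin{align*}
\|a\|_{k+1}&=N_k-2V_k(z),&\|z\|_{k+1}&=2V_k(z),\\
\|x\|_{k+1}&=N_k-2V_k(y),&\|y\|_{k+1}&=N_k-2V_k(x).
\end{align*}
Give $e$ the weight $0$, and give each element of $D$ the weight of its $B$-component. Since $\|z\|_{k+1}=\|x\|_{k+1}+\|y\|_{k+1}$, multiplying adjacent letters does not increase the weight of a word.

We have $\|a\|_k+\|s\|_k=V_k(s)$ for $s\in\{b,c,d\}$. So each letter $s\in D$ contributes weight at most $2(\|a\|_k+\|s\|_k)$ to the two state words. Consecutive letters from $D$ are separated by a letter $a$, and therefore
\[
\|w_0\|_{k+1}+\|w_1\|_{k+1}\leq2\big(\|w\|_k+\|a\|_k\big).
\]
If $w$ has length at most $N_k$ at stage $0$, its state words at stage $k$ thus have total weight at most $2^k(N_k+\sum_{j<k}N_j)\leq2^{k+1}N_k$.

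Suppose that a triple $bcd$ ends at $k$. Then $V_{k-1}(c)>V_{k-1}(d)$, so
\[
\|a\|_k=V_{k-1}(b)+V_{k-1}(c)-V_{k-1}(d)\geq V_{k-1}(b)=2N_{k-3}\geq\tfrac{2}{27}N_k.
\]
The state words then contain at most $27\cdot2^k$ letters $a$ in all, so their total length is $O(2^k)$. The tree has fewer than $2^{2^k}$ automorphisms down to level $k$. This gives $\gamma(N_k)\leq M_0^{2^k}$ for a constant $M_0$.

For arbitrary $k\geq3$, let $j\leq k$ be the last index at which a triple $bcd$ ends. By \eqref{slow}, $N_k\leq18\cdot2^{k-j}N_j$. Since $\gamma$ is submultiplicative, $\gamma(N_k)\leq M_0^{18\cdot2^k}$.

\emph{Lower bound.} For a word $w$, let $U(w)$ be the set of starting rays for which some letter from $D$ is read at $0^{\infty}$. Then $|U(w)|=|U(w_0)|+|U(w_1)|$. Moreover, $|U(w)|$ is unchanged by adding or deleting a letter $a$ at either end of $w$.

With $z=\omega_{k+1}$, consider the substitution
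\[
\zeta_{k+1}:\quad ax\mapsto ax\,ax,\qquad ay\mapsto ay\,ay,\qquad az\mapsto ax\,az\,ay.
\]
At stage $k$, the word $ax\,ax$ fixes the first level and has state words $ax$ and $xa$; likewise for $y$. The word $ax\,az\,ay$ swaps $0$ and $1$ and has state words $aza$ and $z$. It follows that, for a product $w$ of syllables $ab,ac,ad$, both state words of $\zeta_{k+1}(w)$ equal $w$ up to letters $a$ at the ends.

Hence $w=\zeta_1(\zeta_2(\cdots\zeta_k(ab)\cdots))$ has $|U(w)|=2^k$. Its length is $2V_k(b)<N_k$. For each ray in $U(w)$, choose a letter from $D$ which is read at $0^{\infty}$; distinct rays give distinct letters. Multiplying any subset of these letters by the generator of $C$ produces $2^{2^k}$ distinct elements of $W$, all of length at most $N_k$.
\end{proof}

We now choose $\omega$. Let $\tilde f(R)$ be the computable integer approximation to $f(R)$. Begin with enough triples $bcd$, ending at $k_0\geq 3$, for $f$ to be defined at $N_{k_0}$. For $k=k_0,k_0+3,\dots$, append $bcd$ if $\tilde f(N_k)\leq2^k$, and append $ddd$ otherwise. Since $N_k\leq3^{k+1}$, we have $\sqrt{N_k}=O(2^k)$. So $\omega_n$ is computable in space $O(2^n)$.

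For these $k$, put $\rho_k=f(N_k)/2^k$. Then $\rho_k\leq2$ whenever $bcd$ is appended, and $\rho_k\geq1$ whenever $ddd$ is appended. One triple multiplies $\rho_k$ by a factor between $1/8$ and $4$. So $1/8\leq\rho_k\leq8$ whenever the triple appended at $k>k_0$ differs from the preceding one.

By \eqref{fast} and the hypothesis on $f$, a run of triples $bcd$ never lowers $\rho_k$ below half its value at the start of the run. By \eqref{slow}, a run of triples $ddd$ never raises it above twice that value. Therefore $\rho_k$ lies between two positive constants.

Lemma \ref{L8} now shows that $\log\gamma(R)/f(R)$ lies between two positive constants for large $R$. As $f(\eta R)\geq2f(R)$, we conclude that $\gamma\sim\exp(f)$.

Finally, $bcd$ is appended infinitely often. Otherwise $N_k=O(2^k)$ by \eqref{slow}, and $f(R)/R\to0$ would force $\rho_k\to0$. Thus all three symbols occur infinitely often in $\omega$. So \eqref{ker} holds, and $G_{\omega}$ is a torsion group \cite{Gri1}. Hence $W$ is a torsion group, and it belongs to $\mathcal{F}_2$ by Theorem \ref{T2}.

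\end{document}
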